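\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\A}{\mathbb{A}}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\Trop}{Trop}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\begin{document}
\title{Closures of Gr\"obner cells in the Hilbert scheme of points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monomial order divides the Hilbert scheme $(\A^2)^{[n]}$ into cells indexed by the partitions of $n$. The \textit{weak incidence problem} asks when the closure of one cell meets another. Evain gave a combinatorial necessary condition, and it has remained open whether that condition is sufficient.

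We prove a dichotomy. For the two lexicographic orders, weak incidence is dominance of partitions. For every other monomial order it is NP-hard, even among pairs that satisfy Evain's condition. In particular the condition is not sufficient; we give an explicit counterexample with $n=64$. We end with applications to graded and punctual Hilbert schemes, to matroid strata, and to the $T$-graph problem.
\end{abstract}
\maketitle

\section{Introduction}
Let $\kk$ be an algebraically closed field, let $R=\kk[x,y]$, and let $\prec$ be a monomial order. A partition $\lambda$ of $n$ determines a monomial ideal $M_\lambda$ of colength $n$ and a \textit{Gr\"obner cell}
$$C_\lambda=\{I\in(\A^2)^{[n]}:\init_\prec(I)=M_\lambda\}.$$
These are the Bia\l ynicki-Birula cells used by Ellingsrud and Str\o mme \cite{ES}. They restrict to cell decompositions of the graded Hilbert schemes inside $(\A^2)^{[n]}$, among which are all Grassmannians with their Schubert cells.

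On a Grassmannian the closure of a cell is a union of cells, and the Bruhat order says which ones. Yam\'eogo \cite{Yam} found that on a graded Hilbert scheme the closure of a cell need not be a union of cells. The \textit{weak incidence problem} is to decide when $\overline{C_\lambda}\cap C_\mu\ne\emptyset$.

This problem lies beneath two themes of Silversmith's paper \cite{Sil}. The initial ideal of a homogeneous ideal can be read from its tropicalization, so weak incidence is a basic case of the closure relation among \textit{matroid strata}. Also, each edge of the \textit{$T$-graph}, that is, each one-dimensional torus orbit joining two monomial ideals, produces an incidence. For both incidences and edges, the strongest known necessary conditions are stated in terms of arrows between monomials. They are due to Evain \cite{Ev02} and to Hering and Maclagan \cite{HM}; we combine them in Definition \ref{Def:Arrows} under the name \textit{arrow conditions}. Each of those papers leaves open whether its conditions are sufficient.

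For the lexicographic order with $x\succ y$, weak incidence is the dominance order (Proposition \ref{prop:Lex}). Our main result is that, apart from exchanging $x$ and $y$, this is the only tractable case unless $\mathrm P=\mathrm{NP}$.

\medskip

\noindent\textbf{Theorem \ref{thm:Main}.} Let $\prec$ be a monomial order that is not lexicographic. From a graph $G$ and an integer $\rho$ one can construct, in polynomial time, a pair of partitions $(\lambda,\mu)$ that satisfies the arrow conditions, and for which
$$\overline{C_\lambda}\cap C_\mu\ne\emptyset\iff\text{$G$ has a vertex cover of size $\rho$.}$$

\medskip

Comparing two monomials counts as one step here, which is no assumption if $\prec$ is given by an integer matrix. The partitions do not depend on $\kk$. Thus the arrow conditions are not sufficient, and no polynomial-time test can be added to make them so unless $\mathrm P=\mathrm{NP}$. Unless $\mathrm{NP}=\mathrm{coNP}$, incidence cannot be characterized by any system of inequalities whose violation is checkable in polynomial time.

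The construction takes place inside a graded Hilbert scheme, so it also settles the questions of \cite{Ev02,HM} in the setting where they were asked:

\medskip

\noindent\textbf{Corollary \ref{cor:Graded}.} Fix any positive $\mathbb Z$-grading of $R$. Weak incidence of Schubert cells in the corresponding graded Hilbert schemes is NP-hard. Evain's conditions do not imply weak incidence, and the conditions of Hering and Maclagan do not imply the existence of an edge in the $T$-graph.

\medskip

Section \ref{sec:Questions} lists some related questions that remain open.

\medskip

\noindent\textbf{Relation to other work.} Cell decompositions of punctual Hilbert schemes go back to Brian\c con \cite{Bri} and Iarrobino \cite{Iar}; see \cite{IY} for the history. Yam\'eogo \cite{Yam} gave a numerical necessary condition for weak incidence, which is not sufficient. Evain \cite{Ev02} strengthened it, and showed that the stronger condition is exact for Grassmannians and in a further small case. His proof degenerates the filtration of an ideal by leading monomials. Step 2 of our main proof applies the same idea to a different family of subspaces, one that arrows do not record. The $T$-graph problem was posed by Altmann and Sturmfels \cite{AS}, and \cite{HM} verifies that arrows detect edges for $n\le16$. Lederer \cite{Led} studies closures of lexicographic cells. Proposition \ref{prop:Lex} is a short consequence of classical results and may be known to experts.

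\section{Gr\"obner cells and the weak incidence problem}\label{sec:Cells}
\subsection{Cells}
We identify a partition $\lambda$ with its \textit{staircase}, the set of monomials outside $M_\lambda$. The part $\lambda_{j+1}$ is the number of monomials $x^iy^j$ in the staircase, and $\lambda'$ is the conjugate partition. We write $\Mon(M)$ for the set of monomials in an ideal $M$.

The torus $T=(\kk^*)^2$ preserves each cell, and every initial ideal of $I$ lies in the closure of $T\cdot I$. Therefore
\begin{equation}\label{eq:FixedPoint}
\overline{C_\lambda}\cap C_\mu\ne\emptyset\iff M_\mu\in\overline{C_\lambda}.
\end{equation}

Give $x$ and $y$ positive integer degrees, and suppose that $\prec$ refines the degree. Let $\Hilb^h$ be the scheme of homogeneous ideals with Hilbert function $h$, where $\sum_dh(d)=n$. It is a smooth projective subvariety of $(\A^2)^{[n]}$, and each nonempty intersection $C_\lambda\cap\Hilb^h$ is an affine space \cite{Ev04}, called a \textit{Schubert cell}. The analogue of \eqref{eq:FixedPoint} holds for Schubert cells.

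\subsection{Arrows}
Extend $\prec$ to Laurent monomials. A \textit{direction} is a Laurent monomial $u\succ1$ of the form $x^b/y^a$ or $y^a/x^b$, with $a,b$ coprime positive integers. We write $u=u_+/u_-$ in lowest terms. The \textit{class} of a monomial $w$ is the finite set of monomials of the form $wu^i$, $i\in\mathbb Z$. Classes are the sets of monomials of equal degree when $\deg x=a$ and $\deg y=b$.

\begin{Def}\label{Def:Arrows}
A pair $(\lambda,\mu)$ satisfies the \textit{arrow conditions} if, for some direction $u$, there are bijections
$$f:\Mon(M_\lambda)\to\Mon(M_\mu),\qquad g:\lambda\to\mu$$
with the following properties.
\begin{enumerate}
\item Each arrow of $f$ has the form $m\mapsto mu^{-i}$, and each arrow of $g$ has the form $m\mapsto mu^i$, for some $i\ge0$ called its \textit{length}.
\item If $m$ divides $m'$, and both lie in the source of $f$ or both lie in its target, then the arrow of $f$ at $m'$ is no longer than the one at $m$.
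\item If $m$ divides $m'$, and both lie in the source of $g$ or both lie in its target, then the arrow of $g$ at $m$ is no longer than the one at $m'$.
\end{enumerate}
\end{Def}

This implies both published sets of conditions. In the language of \cite[Section 3]{Ev02}, $g$ is a system of arrows from $\lambda$ to $\mu$. Likewise $f$ is a system of arrows between the complements, which is shown there to give one between the dual staircases. In the language of \cite{HM}, $f$ is an arrow map. For $Q=(x^A,y^B)\subseteq M_\lambda\cap M_\mu$, the reflection $m\mapsto x^{A-1}y^{B-1}/m$ turns $g$, extended by the identity on $Q$, into an arrow map from $(Q:M_\lambda)$ to $(Q:M_\mu)$.

\begin{ex}\label{ex:64}
Use the standard grading, with ties broken by $y\succ x$. Let
\begin{align*}
M_\lambda&=(y^9,\ x^7y^3,\ x^6y^4,\ x^5y^6,\ x^4y^7,\ x^3y^8)+(x,y)^{12},\\
M_\mu&=(x^9,\ x^7y^3,\ x^3y^7,\ x^6y^5,\ x^5y^6)+(x,y)^{12}.
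\end{align*}
Both have colength 64. Put $(v_1,v_2,v_3,v_4)=(x^9,x^6y^3,x^3y^6,y^9)$. Below degree 12, each ideal is spanned by monomials $v_jw$, with the following indices $j$:
$$\begin{array}{c|cccc}
&w=1&w=x&w=y&\deg w=2\\\hline
M_\lambda&\{4\}&\{2,4\}&\{2,4\}&\{2,3,4\}\\
M_\mu&\{1\}&\{1,2\}&\{1,3\}&\{1,2,3\}
\end{array}$$
For each $w$, define $f$ by matching the two sets of indices in increasing order, and define $g$ by matching their complements in increasing order. Fix all other monomials. In degrees $9,10,11$, the arrows of $f$ change the index by $3$, by $1$ or $2$, and by $1$, respectively. The arrows of $g$ at the monomials $v_jw$ change it by $1$, by $1$ or $2$, and by $3$. So the arrow conditions hold.

Now let $I$ be homogeneous with initial ideal $M_\lambda$. Take monic $h_1,h_2\in I_{10}$ with leading monomials $x^7y^3$ and $x^6y^4$. The only monomial of $M_\lambda$ in degree 11 that is smaller than $x^7y^4$ is $x^8y^3$, so $yh_1-xh_2=cxh_1$ for a scalar $c$. Hence $h_1=xp$ and $h_2+ch_1=yp$ for a form $p$ with leading monomial $x^6y^3$. Together with the generator of $I_9$, this gives
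$$\dim\{q\in R_9:xq,yq\in I\}\ge2.$$
This is a closed condition on $I$, and for $M_\mu$ the dimension is 1. Thus $M_\mu$ is not in the closure of the Schubert cell of $M_\lambda$.
\end{ex}

\subsection{The lexicographic case}
\begin{prop}\label{prop:Lex}
Let $\prec$ be lexicographic with $x\succ y$. Then $\overline{C_\lambda}\cap C_\mu\ne\emptyset$ if and only if $\lambda_1+\cdots+\lambda_j\le\mu_1+\cdots+\mu_j$ for all $j$.
\end{prop}
\begin{proof}
For $I\in C_\lambda$, the image of $\bigoplus_{i<s}x^i\kk[y]$ in $R/I$ has dimension $\lambda'_1+\cdots+\lambda'_s$. Dimensions of images can only drop under specialization. So if $M_\mu\in\overline{C_\lambda}$, then $\lambda'$ dominates $\mu'$; equivalently, $\mu$ dominates $\lambda$.

Conversely, suppose that $\mu$ dominates $\lambda$. By the Gale--Ryser theorem \cite{Rys} there is a $0$--$1$ matrix with row sums $\lambda$ and column sums $\mu'$. Place a point at each nonzero entry, in a grid in $\A^2$, and let $I$ be the ideal of these points. For $x\succ y$, the rows of the lexicographic staircase of a finite set are the sizes of its horizontal fibers \cite{CM}. Hence $I\in C_\lambda$. By symmetry, the other lexicographic initial ideal of $I$ is $M_\mu$. Thus $M_\mu\in\overline{T\cdot I}\subseteq\overline{C_\lambda}$.
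\end{proof}

\section{Ideals from configurations of subspaces}\label{sec:Configurations}
From now on $\prec$ is a fixed order that is not lexicographic. By the classification of monomial orders \cite{Rob}, there is a real $\theta>0$ such that the weight $\omega(x^iy^j)=i+\theta j$ satisfies
$$\omega(m)<\omega(m')\implies m\prec m'.$$
In particular, each monomial has finitely many predecessors. Below, $\deg$ is total degree and $\|x^iy^j\|=\max(|i|,|j|)$.

\subsection{Choosing a direction}
We need monomials $v_1,\ldots,v_N$, as in Example \ref{ex:64}, that are far apart in the plane but close together in the order. The next lemma supplies a direction along which to place them. For rational $\theta$ it simply takes the direction of weight zero.

\begin{lem}\label{lem:Direction}
Let $z\ne1$ be a monomial and let $N\ge1$. There are a direction $u$, an integer $L\ge1$, and a finite initial segment $\Delta$ of the monomials, which contains $z$ and is a union of classes, such that:
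\begin{enumerate}
\item if $w\in\Delta$ and $wu^i$ is a monomial, then $|i|<L$;
\item if $w\in\Delta$, and $w'\succ w$ is a monomial outside the class of $w$, then $wu^{NL}\prec w'$;
\item either the class of $z$ is $\{z\}$, or $u_+z\in\Delta$.
\end{enumerate}
The numbers $\|u\|$, $L$, and $\max_{w\in\Delta}\deg w$ are bounded by a polynomial in $N$ and $\deg z$. If $\theta$ is rational, we may take $\omega(u)=0$.
\end{lem}
\begin{proof}
Fix an integer $c\ge(\max(1,\theta)+2)/\min(1,\theta)$. For monomials $w\ne1$ and $w'$,
\begin{equation}\label{eq:Degree}
\omega(w')\le\omega(w)+2\implies\deg w'\le c\deg w.
\end{equation}
If $\theta$ is rational, we also take $c$ at least the norm of the direction of weight zero. Put
$$D_0=c\deg z,\quad D_1=c(\deg z+D_0),\quad L=D_1+1,\quad K=NL,\quad\eta=\frac1{D_1+KD_0+1}.$$
Then $K\eta<1$ and $\eta<\min(1,\theta)$. By the second inequality, every Laurent monomial $\delta\ne1$ with $|\omega(\delta)|\le\eta$ is a power of a direction.

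\textit{Case 1: some direction $u$ has $\|u\|\le D_0$ and $\omega(u)\le\eta$.} For rational $\theta$ we are in this case, and we choose $\omega(u)=0$. Put $z'=u_+z$ and $D=D_1$. Suppose that $\|\delta\|\le D$ and that $\delta$ is not a power of $u$. The exponent vectors $(u_1,u_2)$ and $(\delta_1,\delta_2)$ have nonzero determinant, so
$$1\le|u_1\delta_2-u_2\delta_1|=|\omega(u)\delta_2-u_2\omega(\delta)|\le\eta D_1+D_0|\omega(\delta)|.$$
Hence $|\omega(\delta)|>K\eta\ge K\omega(u)$.

\textit{Case 2: there is no such direction.} Then $|\omega(\delta)|>\eta$ whenever $\delta\ne1$ and $\|\delta\|\le D_0$. Dirichlet's approximation theorem gives a direction $u$ with $\omega(u)\le\eta/K$ and $\|u\|=O(K/\eta)$. Necessarily $\|u\|>D_0$. Put $z'=z$ and $D=D_0$.

In both cases $c\deg z'\le D$ and $0\le K\omega(u)<1$, and
\begin{equation}\label{eq:Gap}
|\omega(\delta)|>K\omega(u)\qquad\text{if $\|\delta\|\le D$ and $\delta$ is not a power of $u$.}
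\end{equation}
Let $w^*$ be the largest monomial in the class of $z'$, and let $\Delta=\{w:w\preceq w^*\}$. If $w$ and $wu^i$ are both monomials, then $|i|\le\deg w$. Applying this to $z'$ gives $\omega(w^*)\le\omega(z')+1$. By \eqref{eq:Degree}, all members of $\Delta$ have degree at most $D$, and (1) follows.

In (2), if $\omega(w')>\omega(z')+2$, then $\omega(w')>\omega(w)+1>\omega(wu^K)$. Otherwise $\deg w'\le D$, and we apply \eqref{eq:Gap} to $\delta=w'/w$. Properties (1) and (2), with $w'=w^*$, show that $\Delta$ is a union of classes. Property (3) is clear in Case 1. In Case 2, a monomial $zu^i$ lies in $\Delta$, so $\|u^i\|\le D_0$ and $i=0$.
\end{proof}

\begin{rem}\label{rem:Search}
Such data can be found in polynomial time, by trying all triples $(u,L,w^*)$ in order of size. For rational $\theta$ we only try the direction of weight zero. It is enough to test (2) for $w'\in\Delta\cup x\Delta\cup y\Delta$, since every monomial outside $\Delta$ is a multiple of a member of $(x\Delta\cup y\Delta)\setminus\Delta$.
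\end{rem}

\subsection{The ideal of a configuration}
Take $u,L,\Delta$ as in Lemma \ref{lem:Direction}, and put
$$v_j=u_+^{jL}u_-^{(N-j)L}\quad(1\le j\le N),\qquad\tau=v_N\cdot\max\Delta.$$
Thus $v_{j+1}=u^Lv_j$. Properties (1) and (2) have three consequences:
\begin{itemize}
\item The classes in $\Delta$ are intervals for $\prec$, so they are totally ordered.
\item The monomials $v_jw$ with $w\in\Delta$ are distinct. They are ordered first by the class of $w$, then by $j$, and then by $w$.
\item If $w\notin\Delta$, then $v_jw\succ\tau$ for all $j$.
\end{itemize}
Let $\mathfrak c$ be the ideal spanned by the monomials $m\succ\tau$. Its colength is polynomially bounded.

\begin{Def}
A \textit{configuration} is a family of subspaces $V_w\subseteq\kk^N$, for $w\in\Delta$, such that $V_w\subseteq V_{w'}$ whenever $w$ divides $w'$. Its ideal is
$$I(V)=\mathfrak c+\Span\Bigl\{\sum_jc_jv_jw:w\in\Delta,\ (c_1,\ldots,c_N)\in V_w\Bigr\}.$$
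\end{Def}

The space $I(V)$ is an ideal by the nesting condition and the third point above. It is homogeneous for the grading defined by $u$. If the dimensions $\dim V_w$ are fixed, then $I(V)/\mathfrak c$ varies as a subbundle of $R/\mathfrak c$, so $V\mapsto I(V)$ is a morphism to a Hilbert scheme.

Let $e_1,\ldots,e_N$ be the standard basis of $\kk^N$, and let $F_j=\Span(e_1,\ldots,e_j)$. For a subspace $W$, put $\lead(W)=\{j:W\cap F_j\ne W\cap F_{j-1}\}$. Different $w$ contribute to $I(V)$ on disjoint sets of monomials, so
\begin{equation}\label{eq:Initial}
\init_\prec I(V)=\mathfrak c+\Span\{v_jw:w\in\Delta,\ j\in\lead(V_w)\}.
\end{equation}

\subsection{The pair of partitions associated to a graph}
Let $G$ be a graph with vertex set $\{2,\ldots,r\}$ and $s\ge1$ edges, and let $1\le\rho\le r-2$. Apply Lemma \ref{lem:Direction} with
$$N=2r,\qquad z=x^{2s+1}y^s.$$
Choose $\ell\in\{1,2\}$ with $x^\ell/y\ne u^{\pm1}$. Assign to the edges $\epsilon$ of $G$ the monomials $x^{\ell i}y^{s-i}$, for $1\le i\le s$. We call these \textit{markers} and denote them by $w_\epsilon$.

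No marker divides another, and the markers lie in distinct classes. Each marker properly divides $z$. Since no monomial other than 1 is a power of $u$, the classes of $1$, $z$ and $u_+z$ contain no marker.

Call $w\in\Delta$ \textit{low} if no marker divides it, and \textit{high} if it is a proper multiple of a marker. Define $M_\lambda$ and $M_\mu$ to be $\mathfrak c$ plus the span of the monomials $v_jw$, with the following indices $j$:
\begin{equation}\label{eq:Table}
\begin{array}{c|ccc}
&w\text{ low}&w=w_\epsilon,\ \ \epsilon=\{\alpha<\beta\}&w\text{ high}\\\hline
M_\lambda&\{2r\}&\{r+\rho,\ 2r-1,\ 2r\}&\{r+1,\ldots,2r\}\\
M_\mu&\{1\}&\{1,\ \alpha,\ \beta\}&\{1,\ldots,r\}
\end{array}
\end{equation}
These are the ideals of two configurations of coordinate subspaces, and they have the same colength.

\begin{prop}\label{prop:Arrows}
The pair $(\lambda,\mu)$ satisfies the arrow conditions.
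\end{prop}
\begin{proof}
Define $f$ and $g$ as in Example \ref{ex:64}. For each $w\in\Delta$, match the two sets in \eqref{eq:Table} in increasing order to get $f$, and match their complements in $\{1,\ldots,2r\}$ in increasing order to get $g$. All other monomials are fixed. We claim that the lengths, divided by $L$, are as follows:
$$\begin{array}{c|ccc}
&w\text{ low}&w\text{ a marker}&w\text{ high}\\\hline
f&2r-1&\text{between $r$ and $2r-1$}&r\\
g&1&\text{between $1$ and $3$}&r
\end{array}$$
Only the middle column needs checking. The three lengths for $f$ are $r+\rho-1$, $2r-1-\alpha$ and $2r-\beta$, and $\alpha<\beta\le r$. For $g$, the $i$th index in the target lies between $i+1$ and $i+3$, and it equals $i+3$ when $i\ge r-2$. The $i$th index in the source is $i$ when $i<r+\rho$, and is $i+1$ otherwise. This proves the claim.

A multiple of $v_jw$ either lies in $\mathfrak c$ or equals $v_jw'$ with $w'\in\Delta$ a multiple of $w$. Passing from $w$ to a proper multiple either stays in an outer column of the table or moves to the right. Since $r\ge3$, the lengths for $f$ weakly decrease and those for $g$ weakly increase. The remaining arrows have length zero. For $f$ they are in $\mathfrak c$, which is closed under taking multiples. For $g$ they are at the monomials divisible by no $v_j$, a set closed under taking divisors.
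\end{proof}

\section{Weak incidence is NP-hard}\label{sec:Main}
\subsection{The main theorem}
\begin{thm}\label{thm:Main}
Let $\prec$ be a monomial order that is not lexicographic. The pair $(\lambda,\mu)$ of \eqref{eq:Table} can be constructed from $(G,\rho)$ in polynomial time, and it satisfies the arrow conditions. Moreover,
$$\overline{C_\lambda}\cap C_\mu\ne\emptyset\iff\text{$G$ has a vertex cover of size $\rho$.}$$
In particular, weak incidence for $\prec$ is NP-hard.
\end{thm}
\begin{proof}
The first two assertions follow from Lemma \ref{lem:Direction}, Remark \ref{rem:Search} and Proposition \ref{prop:Arrows}. The last follows from the equivalence, because vertex cover is NP-complete \cite{Karp} and the values of $\rho$ that we excluded are trivial. We prove the equivalence, using \eqref{eq:FixedPoint}.

\medskip

\noindent\textbf{Step 1.} \textit{A vertex cover gives a degeneration.} Let $Y$ be the variety of the following tuples of subspaces of $\kk^{2r}$, chosen in the order listed:
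$$\begin{array}{lll}
B\subseteq F_{r+\rho},&\dim B=\rho,&\{r+1,\ldots,r+\rho\},\\
H\supseteq B,&\dim H=\rho+1,&\{r+1,\ldots,r+\rho\}\cup\{2r\},\\
P\subseteq H,&\dim P=1,&\{2r\},\\
U\supseteq H,&\dim U=r,&\{r+1,\ldots,2r\},\\
P\subseteq H_\epsilon\subseteq H,&\dim H_\epsilon=2,&\{r+\rho,\ 2r\},\\
H_\epsilon\subseteq U_\epsilon\subseteq U,&\dim U_\epsilon=3,&\{r+\rho,\ 2r-1,\ 2r\}.
\end{array}$$
There is one pair $(H_\epsilon,U_\epsilon)$ for each edge $\epsilon$. The variety $Y$ is a tower of Grassmannian bundles, so it is irreducible.

The last column gives the value of $\lead$ at a general point of $Y$. Indeed, let $W$ be general among the subspaces of its dimension with $W'\subseteq W\subseteq W''$. Then $\lead(W)$ consists of $\lead(W')$ and the largest elements of $\lead(W'')\setminus\lead(W')$.

A point of $Y$ defines a configuration: put $V_w=P$ for low $w$, $V_{w_\epsilon}=U_\epsilon$, and $V_w=U$ for high $w$. By \eqref{eq:Initial}, the resulting morphism $Y\to(\A^2)^{[n]}$ sends a general point into $C_\lambda$. Hence it sends all of $Y$ into $\overline{C_\lambda}$.

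Let $S$ be a vertex cover of size $\rho$. For each edge $\epsilon=\{\alpha,\beta\}$ choose $j(\epsilon)\in S\cap\epsilon$. Then
$$B=\Span(e_j:j\in S),\quad P=\kk e_1,\quad H=B+P,\quad U=F_r,\quad H_\epsilon=\Span(e_1,e_{j(\epsilon)}),\quad U_\epsilon=\Span(e_1,e_\alpha,e_\beta)$$
is a point of $Y$ whose ideal is $M_\mu$. Thus $M_\mu\in\overline{C_\lambda}$.

\medskip

\noindent\textbf{Step 2.} \textit{A closed condition on the cell.} We show that every ideal in $C_\lambda$, not only those coming from $Y$, contains an analogue of $H$.

For a class $X\subseteq\Delta$, let $a(X)$ be its number of high monomials, and let $\chi(X)\in\{0,1\}$ be its number of markers. Let $b(X)$ be the number of monomials $v_jw\in M_\lambda$ with $w$ in a class that precedes $X$. This number is the same for $M_\mu$. Put
$$d(X)=b(X)+|X|+\rho\,a(X)+\chi(X).$$
Write $R_{\preceq m}$ and $R_{\prec m}$ for the spans of the indicated monomials. Consider the set
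$$Z\subseteq(\A^2)^{[n]}\times\prod_X\Gr\bigl(d(X),R_{\preceq v_{2r}\max X}\bigr)$$
of tuples $(I,(E_X)_X)$ such that, for all classes $X,X'\subseteq\Delta$:
\begin{enumerate}
\item[(i)] $E_X\subseteq I$;
\item[(ii)] $\dim(E_X\cap R_{\prec v_1\min X})\ge b(X)$;
\item[(iii)] $pE_X\subseteq E_{X'}$ for every monomial $p$ with $pX\subseteq X'$.
\end{enumerate}
These conditions are closed and $T$-invariant, so the image of $Z$ in $(\A^2)^{[n]}$ is closed.

This image contains $C_\lambda$. Given $I\in C_\lambda$, choose $q\in I$ with leading monomial $v_{2r}$, and put
$$E_X=\bigl(I\cap R_{\preceq v_{r+\rho}\max X}\bigr)+\Span(qw:w\in X).$$
The dimension of the first summand is the number of monomials of $M_\lambda$ up to $v_{r+\rho}\max X$. By \eqref{eq:Table}, this is $b(X)+\rho\,a(X)+\chi(X)$. The $|X|$ polynomials $qw$ have distinct leading monomials $v_{2r}w$, all larger than $v_{r+\rho}\max X$. So $\dim E_X=d(X)$. Conditions (i) and (ii) are clear. Condition (iii) holds because $p\max X\preceq\max X'$.

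\medskip

\noindent\textbf{Step 3.} \textit{Passing to monomials.} Suppose that $M_\mu\in\overline{C_\lambda}$. The fiber of $Z$ over $M_\mu$ is then nonempty, projective and $T$-stable. By Borel's fixed point theorem, it has a point at which every $E_X$ is spanned by monomials.

By (i), these monomials lie in $M_\mu$. They have the form $v_jw$, with $w$ in $X$ or in an earlier class. By (ii), all $b(X)$ of the latter occur. So exactly $|X|+\rho\,a(X)+\chi(X)$ of the monomials $v_jw\in E_X$ have $w\in X$.

For the class $X=\{1\}$ there is one such monomial, and it must be $v_1$. By (iii), $v_1w\in E_X$ for every class $X$ and every $w\in X$. For $2\le j\le r$ put
$$W_j(X)=\{w\in X:v_jw\in E_X\}.$$
We have shown that
\begin{equation}\label{eq:Count}
\sum_{j=2}^r|W_j(X)|=\rho\,a(X)+\chi(X),\qquad pW_j(X)\subseteq W_j(X')\ \text{ if }pX\subseteq X'.
\end{equation}
By \eqref{eq:Table}, every member of $W_j(X)$ is either high or a marker $w_\epsilon$ with $j\in\epsilon$.

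\medskip

\noindent\textbf{Step 4.} \textit{Extracting the cover.} Let $X_0$ be the class of $z$, and let
$$S=\{j:W_j(X_0)\ne\emptyset\}.$$
We claim that $|S|\le\rho$. If $X_0=\{z\}$, this is immediate from \eqref{eq:Count}.

Otherwise, the class $X_1$ of $u_+z$ is contained in $\Delta$, by Lemma \ref{lem:Direction}(3). For $A\subseteq X_0$ put $A^+=u_+A\cup u_-A\subseteq X_1$. If $A\ne\emptyset$ then $|A^+|\ge|A|+1$, with equality when $A$ is an interval of $X_0$.

For each marker $w_\epsilon$, its multiples in $X_0$ form an interval $A_\epsilon$ containing $z$. Its multiples in $X_1$ form the set $A_\epsilon^+$: in passing from $zu^i$ to $u_+zu^i$, the range of $i$ for which $w_\epsilon$ divides the result gains one value at its lower end. Neither $X_0$ nor $X_1$ contains a marker. Hence the high monomials of $X_0$ form the interval $A=\bigcup_\epsilon A_\epsilon$, and those of $X_1$ form $A^+$. So $a(X_1)=a(X_0)+1$. Since $W_j(X_0)^+\subseteq W_j(X_1)$, equation \eqref{eq:Count} gives
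$$|S|\le\sum_j\bigl(|W_j(X_1)|-|W_j(X_0)|\bigr)=\rho\bigl(a(X_1)-a(X_0)\bigr)=\rho.$$
This proves the claim.

Now let $\epsilon$ be an edge, and let $X$ be the class of $w_\epsilon$. Multiplication by $z/w_\epsilon$ sends $X$ into $X_0$, so $W_j(X)=\emptyset$ for $j\notin S$. Therefore
$$\sum_{j\in S}|W_j(X)|=\rho\,a(X)+1>|S|\,a(X).$$
It follows that, for some $j\in S$, the set $W_j(X)$ contains a monomial that is not high. That monomial is $w_\epsilon$, the only marker in $X$, and so $j\in\epsilon$. Thus $S$ is a vertex cover. Adding vertices if necessary, we get one of size exactly $\rho$.
\end{proof}

\begin{rem}
Arrows record how the filtrations of $I$ and of $R/I$ by leading monomials degenerate. The space $E_X$ mixes one step of the filtration of $I$ with the multiples of a generator of low degree. Proposition \ref{prop:Arrows} shows that its degenerations cannot be controlled by arrows. The form $p$ in Example \ref{ex:64}, taken together with the generator of degree 9, plays the same role.
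\end{rem}

\subsection{Some open questions}\label{sec:Questions}
Theorem \ref{thm:Main} is a lower bound. We have no matching upper bound.

\begin{question}
Is weak incidence in NP? Is it independent of the characteristic of $\kk$?
\end{question}

Step 1 uses the special position of the point $M_\mu$, and says nothing about the general point of $C_\mu$.

\begin{question}
What is the complexity of \textit{strong} incidence, that is, of deciding whether $C_\mu\subseteq\overline{C_\lambda}$? What is the complexity of the partial order generated by weak incidence?
\end{question}

\section{Applications to graded and punctual Hilbert schemes}\label{sec:Applications}
\begin{cor}\label{cor:Graded}
Fix positive integer degrees for $x$ and $y$, and an order $\prec$ refining the degree. Weak incidence of Schubert cells in the schemes $\Hilb^h$ is NP-hard, even among pairs that satisfy the arrow conditions. There are pairs that satisfy the arrow conditions but are neither weakly incident nor adjacent in the $T$-graph of $(\A^2)^{[n]}$.
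\end{cor}
\begin{proof}
Here $\theta$ is rational, so we take $u$ of weight zero. The ideals of Step 1 are then homogeneous and have a common Hilbert function $h$. So if $G$ has a vertex cover of size $\rho$, then $M_\mu$ is in the closure of $C_\lambda\cap\Hilb^h$. If it has none, then $M_\mu$ is not even in $\overline{C_\lambda}$.

For the last statement, take a graph with no such cover, for instance a triangle with $\rho=1$. Suppose that an orbit $T\cdot I$ of dimension one has $M_\lambda$ and $M_\mu$ in its closure. Then $\init_\prec(I)$ is one of these two ideals. It is not $M_\lambda$, because $M_\mu\notin\overline{C_\lambda}$. It is not $M_\mu$ either: every ideal in $\overline{C_\mu}$ meets $R_{\preceq v_1}$ nontrivially, while $M_\lambda$ does not.
\end{proof}

Each $\Hilb^h$ has finitely many matroid strata, they are locally closed, and the initial ideal is constant on each of them \cite[Sections 2 and 4]{Sil}. A Schubert cell is irreducible, so it contains a unique dense stratum $\mathcal S_\lambda$. A monomial ideal is a stratum by itself. Corollary \ref{cor:Graded} therefore gives:

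\begin{cor}
For every positive $\mathbb Z$-grading of $R$, it is NP-hard to decide, given $\lambda$ and $\mu$, whether the matroid stratum $\{M_\mu\}$ lies in the closure of the matroid stratum $\mathcal S_\lambda$.
\end{cor}

We conclude with the cells of the punctual Hilbert scheme studied in \cite{Yam,IY}. Use the standard grading. For an ideal $I\subseteq\kk[[x,y]]$ of colength $n$, let $I^*$ be the ideal of its lowest-degree forms. Let $C_\lambda^{\mathrm{loc}}$ be the set of $I$ with $\init_\prec(I^*)=M_\lambda$.

\begin{cor}
It is NP-hard to decide whether $M_\mu\in\overline{C_\lambda^{\mathrm{loc}}}$.
\end{cor}
\begin{proof}
Suppose that $M_\lambda$ and $M_\mu$ have the same Hilbert function $h$. The locus of $I$ with $I^*\in\Hilb^h$ is locally closed, and it contains $C_\lambda^{\mathrm{loc}}$ and $M_\mu$. On this locus, $I\mapsto I^*$ is a morphism that restricts to the identity on $\Hilb^h$ \cite{Iar}. Hence $M_\mu\in\overline{C_\lambda^{\mathrm{loc}}}$ if and only if $M_\mu$ is in the closure of $C_\lambda\cap\Hilb^h$. Now apply Corollary \ref{cor:Graded}.
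\end{proof}

\begin{thebibliography}{Yam94}
\bibitem[AS05]{AS} K. Altmann and B. Sturmfels, \textit{The graph of monomial ideals}, J. Pure Appl. Algebra 201 (2005).
\bibitem[Bri77]{Bri} J. Brian\c con, \textit{Description de $\mathrm{Hilb}^n\,\mathbb C\{x,y\}$}, Invent. Math. 41 (1977).
\bibitem[CM95]{CM} L. Cerlienco and M. Mureddu, \textit{From algebraic sets to monomial linear bases by means of combinatorial algorithms}, Discrete Math. 139 (1995).
\bibitem[ES88]{ES} G. Ellingsrud and S. A. Str\o mme, \textit{On a cell decomposition of the Hilbert scheme of points in the plane}, Invent. Math. 91 (1988).
\bibitem[Eva02]{Ev02} L. Evain, \textit{Incidence relations among the Schubert cells of equivariant punctual Hilbert schemes}, Math. Z. 242 (2002); arXiv:math/0005233.
\bibitem[Eva04]{Ev04} L. Evain, \textit{Irreducible components of the equivariant punctual Hilbert schemes}, Adv. Math. 185 (2004).
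\bibitem[HM12]{HM} M. Hering and D. Maclagan, \textit{The $T$-graph of a multigraded Hilbert scheme}, Exp. Math. 21 (2012).
\bibitem[Iar77]{Iar} A. Iarrobino, \textit{Punctual Hilbert schemes}, Mem. Amer. Math. Soc. 188 (1977).
\bibitem[IY03]{IY} A. Iarrobino and J. Yam\'eogo, \textit{The family $G_T$ of graded Artinian quotients of $k[x,y]$ of given Hilbert function}, Comm. Algebra 31 (2003).
\bibitem[Kar72]{Karp} R. M. Karp, \textit{Reducibility among combinatorial problems}, in Complexity of Computer Computations, Plenum, 1972.
\bibitem[Led14]{Led} M. Lederer, \textit{Combinatorial duality of Hilbert schemes of points in the affine plane}, arXiv:1401.0179.
\bibitem[Rob85]{Rob} L. Robbiano, \textit{Term orderings on the polynomial ring}, in EUROCAL '85, Lecture Notes in Comput. Sci. 204, Springer, 1985.
\bibitem[Rys57]{Rys} H. J. Ryser, \textit{Combinatorial properties of matrices of zeros and ones}, Canad. J. Math. 9 (1957).
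\bibitem[Sil19]{Sil} R. Silversmith, \textit{The matroid stratification of the Hilbert scheme of points on $\mathbb P^1$}, arXiv:1911.03569.
\bibitem[Yam94]{Yam} J. Yam\'eogo, \textit{D\'ecomposition cellulaire de vari\'et\'es param\'etrant des id\'eaux homog\`enes de $\mathbb C[[x,y]]$. Incidence des cellules I}, Compositio Math. 90 (1994).
\end{thebibliography}

\end{document}
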